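\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\ep{{\varepsilon}}

\title{A short proof of coarse marked length spectrum rigidity
for toral relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fujiwara's theorem that weakly asymptotically
isometric, coarsely geodesic metrics on a toral relatively hyperbolic group
differ by a bounded amount. The proof starts from Gromov's definition of
relative hyperbolicity and consists of a compactness argument and two
inductions. Peripheral subgroups play no role unless the whole group is
virtually abelian, and that case follows from the Borsuk--Ulam theorem.
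\end{abstract}

\section{Introduction}

\subsection{Metrics with the same translation lengths}

Let a group $G$ act by isometries on a metric space $(X,d)$, and let $p\in X$.
The action is {\it proper} if $\{g : d(p,gp)\le r\}$ is finite for every $r$,
and {\it cobounded} if $X$ lies in a bounded neighborhood of $Gp$. The space is
{\it coarsely geodesic} if, for some $C$, any two points are the ends of a map
$\gamma:[0,L]\to X$, possibly discontinuous, with
$\bigl|d(\gamma(s),\gamma(t))-|s-t|\bigr|\le C$ for all $s,t$. The
{\it translation length} of $g$ is
$$\ell(g)=\lim_{n\to\infty}\frac{d(p,g^np)}{n},$$
and $g$ is {\it hyperbolic} if $\ell(g)>0$. Two $G$-invariant metrics
$d_1,d_2$ on $X$
\begin{enumerate}[(1)]
\item are {\it coarsely equal} if $d_1-d_2$ is bounded on $X\times X$;
\item are {\it weakly asymptotically isometric} if they are quasi-isometric,
have the same hyperbolic elements, and $d_1(p,g^np)/d_2(p,g^np)\to1$ for each
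such element $g$;
\item have the {\it same marked length spectrum} if $\ell_1=\ell_2$ on $G$.
\end{enumerate}
In (2) the quasi-isometry is understood to be the identity of $X$, as in the
proofs in \cite{Fu}. Section \ref{marked} explains this convention and gives
a version of the theorem without it.

The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are immediate.
Results in the opposite direction go back to Burago \cite{Bu} for $\Z^n$, and
to Krat \cite{Kr} and Furman \cite{Fur} for hyperbolic groups. Breuillard
\cite{Br} showed that (2) does not imply (1) for some nilpotent groups.

\subsection{The theorem and its proofs}

We reprove the main result of Fujiwara \cite[Theorem 3.1]{Fu}. There $d_1$ is
required to be geodesic, which will not be needed here.

\begin{mainthm}
Let $G$ be hyperbolic relative to finitely many finitely generated, virtually
abelian subgroups. Let $d_1,d_2$ be coarsely geodesic metrics on $X$, and let
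$G$ act isometrically, properly and coboundedly for both. If $d_1$ and $d_2$
are weakly asymptotically isometric, then they are coarsely equal.
\end{mainthm}

The theorem follows at once from an inequality for a single metric: there are
a finite set $F\subset G$ and a constant $K$ such that
\begin{equation}\label{key}
d(p,gp)\le \max_{f\in F}\ell(fg)+K \qquad\text{for all } g\in G .
\end{equation}
This strategy is well known. It goes back to the work of Abels, Margulis and
Soifer on linear groups \cite{AMS}; see \cite{DGLM} for hyperbolic groups.

Fujiwara's proof combines Burago's theorem on the peripheral subgroups with
fellow traveling, projections to cosets, and lifts of geodesics from the
coned-off graph. Three later works are closer to ours. Nguyen and Wang
\cite{NW} allow arbitrary proper peripheral subgroups, and perturb $g$ so as to
control the projections of all its powers to peripheral cosets. Wan, Xu and
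Yang \cite{WXY} obtain \eqref{key} for actions with contracting elements, using
admissible paths and Yang's Extension Lemma. To apply this to a relatively
hyperbolic group one also needs the theorem that contracting elements exist.
Tsouvalas \cite{Ts} obtains \eqref{key} for word metrics on virtually
torsion-free groups with nontrivial Floyd boundary. To apply this one needs
Gerasimov's Floyd map theorem \cite{Ge}.

The proof below needs none of these tools, and does not even use a word metric.
It quotes the equivalence of the definitions of relative hyperbolicity, basic
facts on the boundary of a hyperbolic space, and the Borsuk--Ulam theorem.

The simplification lies in the route taken, and the individual ideas have
earlier sources. Section \ref{abelian} is Burago's halving argument, as adapted
to coarse geodesics in \cite{Fu}, with the Borsuk--Ulam proof of the
Hobby--Rice lemma \cite{HR} written in. Lemma \ref{rho}(b) is cocompactness on
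pairs \cite{Tu2}, in the form of Gerasimov's ``dividers'' \cite{Ge}. Lemma
\ref{bottleneck} is a form of the generalized Karlsson lemma of \cite{Ge}. We
prove it directly for the given metric, using Floyd's weights and the bisection
from Frink's metrization lemma \cite{Fr}, which also underlie \cite{Ge}. Lemma
\ref{pingpong} is a ping-pong argument in the spirit of Karlsson \cite{Ka}.

\section{The case of abelian groups}\label{abelian}

We begin with notation that applies to any group $G$ acting isometrically,
properly and coboundedly on a coarsely geodesic space $(X,d)$. Fix $p\in X$
and put
$$d(g,h)=d(gp,hp),\qquad \|g\|=d(1,g).$$
This is a left invariant pseudo-metric on $G$ with finite balls. We have
$\|g^{-1}\|=\|g\|$, $\|gh\|\le\|g\|+\|h\|$ and $\ell(g)\le\|g\|$.

Let $C$ be the coarse geodesic constant, let every point of $X$ be within $D$
of $Gp$, and set $c=C+2D+1$. A {\it chain} is a sequence $x_0,\dots,x_m$ in $G$
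with
$$\bigl|d(x_i,x_j)-|i-j|\bigr|\le c\qquad\text{for all } i,j .$$
Any two elements of $G$ are the ends of a chain. Indeed, sample a coarse
geodesic $\gamma:[0,L]\to X$ at the times $\min(i,L)$, for
$0\le i\le\lfloor L\rfloor+1$, and move the interior samples to nearby orbit
points. Left translates of a chain, and blocks of consecutive terms of a chain,
are again chains.

\begin{thm}[Burago]\label{burago}
If $G=\Z^n$, then $\|g\|-\ell(g)$ is bounded on $G$.
\end{thm}

\begin{proof}
We write $G$ additively. Take a chain $0=x_0,\dots,x_m=2g$ and extend
$i\mapsto x_i$ to a map $\gamma:[0,m]\to\R^n$ that is affine between integers.
The steps $x_{i+1}-x_i$ lie in a fixed finite set, so the Euclidean Lipschitz
constant of $\gamma$ is bounded independently of $g$.

For $u=(u_0,\dots,u_n)\in S^n$, cut $[0,m]$ into consecutive intervals
$[a_j,b_j]$ of lengths $mu_j^2$, and put
$$\Phi(u)=\sum_{j=0}^n \operatorname{sign}(u_j)\bigl(\gamma(b_j)-\gamma(a_j)\bigr).$$
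The map $\Phi:S^n\to\R^n$ is continuous and odd, so it has a zero $u$ by the
Borsuk--Ulam theorem. Replacing $u$ by $-u$ if necessary, the intervals with
$u_j>0$ have total length at most $m/2$. The increments of $\gamma$ over these
intervals add up to half of the total increment, that is, to $g$. Round their
endpoints down and put
$$v=\sum_{u_j>0}\bigl(x_{\lfloor b_j\rfloor}-x_{\lfloor a_j\rfloor}\bigr).$$
Then $\|v\|\le m/2+(n+1)(c+1)$. The integer vector $g-v$ has bounded Euclidean
norm, so $\|g-v\|$ is bounded. Since $m\le\|2g\|+c$, we get
$\|g\|\le\frac12\|2g\|+K$ with $K\ge 0$ independent of $g$. Iterating gives
$\|g\|\le2^{-k}\|2^kg\|+2K$, and hence $\|g\|\le\ell(g)+2K$.
\end{proof}

\section{Relatively hyperbolic groups}

\subsection{Cusp uniform actions}

We use Gromov's definition \cite[Definition 3.3]{Hr}. The group $G$ is
{\it hyperbolic relative to} $H_1,\dots,H_k$ if it acts properly by isometries
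on a proper geodesic hyperbolic space $Y$ so that:
\begin{itemize}
\item the $H_i$ represent the conjugacy classes of maximal parabolic subgroups;
\item there is an invariant family of disjoint open horoballs, centered at the
parabolic points, such that $G$ acts cocompactly on the complement of their
union.
\end{itemize}
Here a subgroup is {\it parabolic} if it is infinite and has no loxodromic
element. After finite peripheral subgroups are discarded, this is equivalent to
the definition by asymptotic cones used in \cite{Fu}; see
\cite[Theorem 8.5]{DS} and \cite[Theorem 1.1]{Hr}.

The space $\overline Y=Y\cup\partial Y$ is compact and metrizable, and $G$ acts
on it by homeomorphisms. We recall three standard facts; see
\cite[Chapter III.H.3]{BH} for the first two and \cite{Tu1} for the third.
\begin{enumerate}[(i)]
\item If two sequences in $Y$ stay a bounded distance apart and one converges
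to $\xi\in\partial Y$, then so does the other.
\item Any two distinct points of $\partial Y$ are the ends of a geodesic line.
The pairs of ends of the lines that meet a given compact subset of $Y$ stay
outside some neighborhood of the diagonal.
\item If $G$ fixes a point of $\partial Y$, then $G$ is finite, virtually
cyclic or parabolic.
\end{enumerate}

Fix a metric $\rho$ inducing the topology of $\overline Y$ and a point
$o\in Y$. For $x,y\in G$ write $\rho(x,y)=\rho(xo,yo)$. This pseudo-metric on
$G$ is not invariant. The next lemma is our only use of relative hyperbolicity.
Finite groups count as virtually cyclic.

\begin{lemma}\label{rho}
Suppose that $G$ is neither virtually cyclic nor equal to one of the $H_i$.
There are $\ep>0$ and finite sets $E,F\subset G$ such that:
\begin{enumerate}[(a)]
\item for each $s\in G$, $\rho(g,gs)\to0$ as $g$ leaves every finite set;
\item if $x,y\in G$ and $\rho(x,y)\ge\ep/3$, then $\rho(ex,ey)\ge\ep$ for some
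$e\in E$;
\item for all $x,y\in G$ there is $f\in F$ with $\rho(fx,y)\ge3\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the action is proper, $Z=Go\cup\partial Y$ is compact and the points of
$Go$ are isolated in $Z$. Thus (a) follows from (i).

By (iii) and the hypothesis, $G$ fixes no point of $Z$. So the open sets
$\{(a,b):\rho(fa,b)>1/n\}$, for $f\in G$ and $n\ge1$, cover $Z\times Z$. A
finite subcover gives a set $F$ for which (c) holds for all small $\ep$.

If $\ep$ is small enough, then any two distinct points $a,b\in Z$ satisfy
$\rho(ga,gb)>\ep$ for some $g\in G$. Indeed, if one of them is in $Go$, move it
to the isolated point $o$. Otherwise join them by a line. A horoball has only
one point at infinity and the horoballs are open and disjoint, so the line is
not contained in their union. Hence a translate of it meets a fixed compact
set, and (ii) applies. Now cover the compact set
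$\{(a,b)\in Z\times Z:\rho(a,b)\ge\ep/3\}$ by finitely many of the open sets
$\{(a,b):\rho(ga,gb)>\ep\}$. This gives (b).
\end{proof}

\subsection{The toral case}

\begin{thm}\label{main}
Let $G$ be hyperbolic relative to finitely many finitely generated, virtually
abelian subgroups. Let $d_1,d_2$ be coarsely geodesic metrics on $X$, and let
$G$ act isometrically, properly and coboundedly for both. If $d_1$ and $d_2$
are weakly asymptotically isometric, then they are coarsely equal.
\end{thm}

We work with one metric $d$ at a time, in the notation of Section
\ref{abelian}. In the next two lemmas $G$, $\ep$ and $E$ are as in Lemma
\ref{rho}.

\begin{lemma}\label{bottleneck}
There is $R\ge0$ such that, for $x,y\in G$,
$$\rho(x,y)\ge\ep\quad\Longrightarrow\quad d(x,y)\ge\|x\|+\|y\|-R .$$
\end{lemma}

\begin{proof}
Choose $T>0$ with $\|e\|\le T$ for all $e\in E$. Give $x\in G$ the {\it weight}
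$w(x)=2^{-\|x\|/T}$, so that $w(ex)\le2w(x)$ for $e\in E$. Since balls are
finite, Lemma \ref{rho}(a) gives $\kappa>0$ such that
\begin{equation}\label{step}
w(x)<\kappa \ \text{ and }\ d(x,x')\le c+1
\quad\Longrightarrow\quad \rho(x,x')<\ep/6 .
\end{equation}

\noindent{\bf Claim.} {\it A chain $x_0,\dots,x_m$ of total weight $W<\kappa$
has $\rho(x_0,x_m)<\ep$.}

\smallskip
We use induction on $m$, the case $m=0$ being trivial. Let $j$ be the first
index with $w(x_0)+\dots+w(x_j)\ge W/2$. The terms before $x_j$ weigh at most
$W/2$ in total, and so do the terms after $x_j$. Suppose $j>0$. For each
$e\in E$, the chain $ex_0,\dots,ex_{j-1}$ weighs at most $W$, so
$\rho(ex_0,ex_{j-1})<\ep$ by induction. Lemma \ref{rho}(b) then forces
$\rho(x_0,x_{j-1})<\ep/3$. Since $w(x_j)<\kappa$, \eqref{step} gives
$\rho(x_0,x_j)<\ep/2$, which also holds if $j=0$. In the same way
$\rho(x_j,x_m)<\ep/2$, and the claim follows.

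\smallskip
Now let $\rho(x,y)\ge\ep$ and take a chain $x=x_0,\dots,x_m=y$. Let
$r=\|x_j\|$ be the least of the numbers $\|x_i\|$. We have $\|x_i\|\ge r$ and
$\|x_i\|\ge|i-j|-c-r$, so $3\|x_i\|\ge r+|i-j|-c$. By the claim,
$$\kappa\le\sum_i w(x_i)\le 2^{(c-r)/(3T)}\sum_{k\in\Z}2^{-|k|/(3T)} .$$
Thus $r$ is bounded independently of $x$ and $y$. Finally,
$$\|x\|+\|y\|\le 2r+d(x,x_j)+d(x_j,y)\le 2r+d(x,y)+3c . \qedhere$$
\end{proof}

\begin{lemma}\label{pingpong}
If $\rho(h,h^{-1})\ge2\ep$, then $\|h\|\le\ell(h)+R$.
\end{lemma}

\begin{proof}
We may assume $\|h\|>R$. We show by induction that $\rho(h,h^n)<\ep$ for all
$n\ge1$, the case $n=1$ being trivial. If this holds for $n$, then
$\rho(h^{-1},h^n)\ge\ep$, and Lemma \ref{bottleneck} gives
\begin{equation}\label{grow}
\|h^{n+1}\|=d(h^{-1},h^n)\ge\|h^n\|+\|h\|-R>\|h^n\| .
\end{equation}
If we had $\rho(h,h^{n+1})\ge\ep$, the same lemma would give
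$$\|h^n\|=d(h,h^{n+1})\ge\|h^{n+1}\|+\|h\|-R>\|h^{n+1}\|,$$
a contradiction. This completes the induction. So \eqref{grow} holds for every
$n$, and summing gives $\ell(h)\ge\|h\|-R$.
\end{proof}

We can now prove the inequality \eqref{key}.

\begin{prop}\label{keyprop}
Let $G$ be as in Theorem \ref{main}. There are a finite set $F\subset G$ and a
constant $K$ such that for each $g\in G$ some $f\in F$ satisfies
$\|g\|\le\ell(fg)+K$.
\end{prop}

\begin{proof}
As $\|g\|\le\|fg\|+\|f\|$, it is enough to choose $f\in F$ so that
$\|fg\|-\ell(fg)$ is bounded independently of $g$.

Suppose that $G$ has a finite index subgroup $A\cong\Z^n$. Take a finite set
$F$ such that for each $g$ we have $fg\in A$ for some $f\in F$. The action of
$A$ on $X$ is proper and cobounded, so Theorem \ref{burago} gives the bound.

Otherwise $G$ is neither virtually cyclic nor one of the $H_i$, and we take $F$
from Lemma \ref{rho}. By (c) there is $f\in F$ with $\rho(fg,g^{-1})\ge3\ep$.
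By (a), apart from finitely many $g$, we have
$\rho(g^{-1},g^{-1}f^{-1})<\ep$. Then $h=fg$ satisfies
$\rho(h,h^{-1})\ge2\ep$, and Lemma \ref{pingpong} gives the bound. The finitely
many exceptions only affect the constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By assumption $\ell_1=\ell_2$. Apply Proposition \ref{keyprop} to $d_1$. For
each $g$ there is $f\in F$ with
\begin{equation}\label{compare}
\|g\|_1\le\ell_1(fg)+K=\ell_2(fg)+K\le\|g\|_2+\|f\|_2+K .
\end{equation}
The same holds with the metrics exchanged. By invariance, $d_1-d_2$ is bounded
on $Gp\times Gp$. Each point of $X$ is at bounded $d_1$-distance from some
point of $Gp$, and hence at bounded $d_2$-distance from that same point,
because the identity is a quasi-isometry. So $d_1-d_2$ is bounded on
$X\times X$.
\end{proof}

\subsection{Other peripheral subgroups}

The hypothesis on the $H_i$ was used only to exclude $G=H_i$ when $G$ is not
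virtually abelian. So the same proof gives the theorem of Nguyen and Wang
\cite{NW}.

\begin{thm}\label{general}
Proposition \ref{keyprop} and Theorem \ref{main} hold for every finitely
generated group that is hyperbolic relative to finitely many proper subgroups.
\qed
\end{thm}

\section{Actions on two spaces}\label{marked}

The identity map entered only in the passage from $Gp$ to $X$, and there it
cannot be replaced by an arbitrary quasi-isometry. For example, let $\Z$ act on
$\R$ by translations. Put $\phi(x)=x+k$ if $x\in\Z+1/k$ for an integer
$k\ge2$, and $\phi(x)=x$ otherwise. The invariant metrics $|x-y|$ and
$|\phi(x)-\phi(y)|$ are isometric and have the same translation lengths, but
they are not coarsely equal.

On the other hand, \eqref{compare} does not require the two metrics to be
defined on the same space. This gives the following statement, which contains
\cite[Theorem 4.1]{Fu}.

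\begin{cor}
Let $G$ be as in Theorem \ref{main} or Theorem \ref{general}. Suppose that $G$
acts isometrically, properly and coboundedly on coarsely geodesic spaces
$X_1,X_2$, with $\ell_1=\ell_2$. For any $p_1\in X_1$ and $p_2\in X_2$, the
difference $d_1(gp_1,hp_1)-d_2(gp_2,hp_2)$ is bounded over $g,h\in G$. If the
action on $X_1$ is free, then there is a $G$-equivariant
$(1,C)$-quasi-isometry $X_1\to X_2$ for some $C$.
\end{cor}

\begin{proof}
The first assertion follows from \eqref{compare}. For the second, choose in
each orbit of $X_1$ a point $q$ at uniformly bounded distance from $p_1$, and
send $gq$ to $gp_2$.
\end{proof}

In particular, this applies to the universal covers of two closed Riemannian
manifolds with fundamental group $G$ and the same marked length spectrum.

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. Margulis and G. Soifer,
{\it Semigroups containing proximal linear maps},
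Israel J. Math. 91 (1995), 1--30.

\bibitem{Br} E. Breuillard,
{\it Geometry of locally compact groups of polynomial growth and shape of large
balls}, Groups Geom. Dyn. 8 (2014), 669--732.

\bibitem{BH} M. Bridson and A. Haefliger,
{\it Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Bu} D. Burago, {\it Periodic metrics},
Adv. Soviet Math. 9 (1992), 205--210.

\bibitem{DGLM} T. Delzant, O. Guichard, F. Labourie and S. Mozes,
{\it Well displacing representations and orbit maps}, arXiv:0704.3499.

\bibitem{DS} C. Dru\c{t}u and M. Sapir,
{\it Tree-graded spaces and asymptotic cones of groups}, with an appendix by
D. Osin and M. Sapir, Topology 44 (2005), 959--1058.

\bibitem{Fr} A. H. Frink, {\it Distance functions and the metrization problem},
Bull. Amer. Math. Soc. 43 (1937), 133--142.

\bibitem{Fu} K. Fujiwara,
{\it Asymptotically isometric metrics on relatively hyperbolic groups and
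marked length spectrum}, arXiv:1311.0604.

\bibitem{Fur} A. Furman,
{\it Coarse-geometric perspective on negatively curved manifolds and groups},
in Rigidity in dynamics and geometry, Springer, 2002, 149--166.

\bibitem{Ge} V. Gerasimov, {\it Floyd maps for relatively hyperbolic groups},
Geom. Funct. Anal. 22 (2012), 1361--1399.

\bibitem{HR} C. Hobby and J. Rice,
{\it A moment problem in $L_1$ approximation},
Proc. Amer. Math. Soc. 16 (1965), 665--670.

\bibitem{Hr} G. C. Hruska,
{\it Relative hyperbolicity and relative quasiconvexity for countable groups},
Algebr. Geom. Topol. 10 (2010), 1807--1856.

\bibitem{Ka} A. Karlsson,
{\it Free subgroups of groups with nontrivial Floyd boundary},
Comm. Algebra 31 (2003), 5361--5376.

\bibitem{Kr} S. Krat,
{\it On pairs of metrics invariant under a cocompact action of a group},
Electron. Res. Announc. Amer. Math. Soc. 7 (2001), 79--86.

\bibitem{NW} T. Nguyen and S. Wang,
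{\it Marked length spectrum rigidity for relatively hyperbolic groups},
arXiv:2207.05296.

\bibitem{Ts} K. Tsouvalas,
{\it Anosov representations, strongly convex cocompact groups and weak
eigenvalue gaps}, arXiv:2008.04462.

\bibitem{Tu1} P. Tukia,
{\it Convergence groups and Gromov's metric hyperbolic spaces},
New Zealand J. Math. 23 (1994), 157--187.

\bibitem{Tu2} P. Tukia,
{\it Conical limit points and uniform convergence groups},
J. Reine Angew. Math. 501 (1998), 71--98.

\bibitem{WXY} R. Wan, X. Xu and W. Yang,
{\it Marked length spectrum rigidity in groups with contracting elements},
arXiv:2402.10165.

\end{thebibliography}

\end{document}
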